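\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem*{thmAprime}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rank}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^{\mathrm{c}}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\ii}{\mathrm{i}}
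\newcommand{\db}{\bar\partial}
\newcommand{\w}{\wedge}
\newcommand{\om}{\omega}
\newcommand{\omG}{\omega_{\mathrm{G}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\homg}{\widehat{\omega}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title[Continuous Gauduchon metrics and admissible Hermite--Einstein metrics]
{Continuity of Gauduchon metrics and admissible Hermite--Einstein metrics on non-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C55, 53C07, 32C15; Secondary: 35B65, 14F06}
\keywords{Singular Gauduchon metrics, Poincar\'e inequality, admissible Hermite--Einstein metrics, Kobayashi--Hitchin correspondence}

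\begin{document}

\begin{abstract}
We prove that the Gauduchon factor of a compact hermitian variety is continuous on the normalization, with modulus of continuity $|\log r|^{-\alpha}$, and that this modulus is optimal. The proof rests on a Poincar\'e inequality with a logarithmic loss, valid on small balls of any complex analytic set. We then show that the singular Hermite--Einstein metrics of stable reflexive sheaves on non-K\"ahler normal varieties have square-integrable curvature, which answers a question of Pan. We deduce the full Kobayashi--Hitchin correspondence on these varieties.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\om$ be a hermitian metric on a compact complex manifold of dimension $n\ge2$. By a theorem of Gauduchon \cite{Gau77}, there is a positive function $\rho$, unique up to scale, such that $\ddc(\rho\,\om^{n-1})=0$. This weak form of closedness is enough to define the degree of a coherent sheaf. Li and Yau \cite{LY87} used it to carry the Donaldson--Uhlenbeck--Yau theorem \cite{Don85,UY86} beyond the K\"ahler setting.

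\smallskip
Both results have singular versions. Pan constructed a bounded Gauduchon factor $\rho$ on the regular locus of a smoothable variety \cite{Pan22}, and then of any compact hermitian variety \cite{Pan25}. Y.~Chen and X.~Zhang \cite{CZ26} have since obtained bounded solutions of the generalized Gauduchon equations. Hermite--Einstein metrics on stable reflexive sheaves were constructed by Bando and Siu \cite{BS94} on K\"ahler manifolds, in \cite{CW24,Che22,CGNPPW} on normal K\"ahler spaces, in \cite{CZ24} on Gauduchon manifolds, and in \cite{Pan25} on all compact normal varieties.

\smallskip
In the non-K\"ahler case these works leave two things undecided: whether $\rho$ has a limit at a singular point, and whether the Hermite--Einstein metrics have finite Yang--Mills energy. We settle both.
\begin{itemize}
\item {\bf Singular Gauduchon metrics:} on a normal variety they are continuous, with a logarithmic modulus of continuity that cannot be improved.
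\item {\bf Singular Hermite--Einstein metrics:} their curvature is square-integrable, the existence of such a metric is equivalent to polystability, and they are continuous wherever the sheaf is locally free.
\end{itemize}

\subsection*{Singular Gauduchon metrics}
Write $d_\om$ for the Riemannian distance of $(X^\reg,\om)$. Our first result strengthens \cite[Thm.~A]{Pan25}, from which we take the existence of a bounded solution.

\begin{bigthm}\label{thm:A}
Let $(X,\om)$ be a compact hermitian variety of dimension $n\ge2$. Up to scaling, there is exactly one smooth positive function $\rho$ on $X^\reg$, bounded or not, with $\ddc(\rho\,\om^{n-1})=0$. It extends to a continuous positive function on the normalization of $X$, and there are $\alpha,C>0$ such that
\begin{equation}\label{eq:modulus}
|\rho(x)-\rho(y)|\le \frac{C}{|\log d_\om(x,y)|^{\alpha}}
\qquad\text{for } x,y\in X^\reg \text{ with } 0<d_\om(x,y)\le\tfrac12 .
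\end{equation}
\end{bigthm}

Elliptic theory suggests that $\rho$ should be H\"older continuous. This is false, and there is not even a universal exponent in \eqref{eq:modulus}.

\begin{thmAprime}
For all $n\ge2$ and $k\ge3$, there is an $n$-dimensional projective variety with quotient singularities, and a hermitian metric on it, for which \eqref{eq:modulus} fails whenever $\alpha>\frac{2}{k-2}$.
\end{thmAprime}

The examples contain the singularity $xy=z^k$. At scale $r$ it looks like two planes joined by a neck whose width is a higher power of $r$. The scale-invariant Poincar\'e inequality therefore fails, and the De Giorgi--Nash--Moser theory does not apply. Our main tool says that on a complex analytic set this inequality never fails by more than one logarithm. For $X\subset\BC^N$ and $x\in X^\reg$, let $U(x,r)$ be the connected component of $x$ in $X^\reg\cap B(x,r)$.

\begin{bigthm}\label{thm:B}
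Let $X$ be an analytic set of pure dimension $n\ge2$ near $0\in\BC^N$, with a hermitian metric $\om$. There are $r_0,C>0$ and $K\ge2$ with the following property. For every $x\in X^\reg\cap B(0,r_0)$, every $r<r_0$ and every bounded $\mathcal C^1$ function $u$ on $U(x,Kr)$,
\[
\int_{U(x,r)}|u-\bar u|^2\,\om^n\le C\,r^2|\log r|\int_{U(x,Kr)}|\dd u|^2\,\om^n,
\]
where $\bar u$ is the mean of $u$ on $U(x,r)$.
\end{bigthm}

We combine this with Widman's hole-filling technique \cite{Wid71}. At the scale $K^{-k}$ the energy drops by a factor $1-c/k$, and continuity follows because $\sum 1/k$ diverges. It is thus essential that the logarithm appears to the first power. The argument applies to every bounded function with $|\Delta_\om u|\le C(1+|\dd u|)$ (Corollary~\ref{cor:scalar}). This covers bounded harmonic functions, bounded eigenfunctions, and the conformal factors of \cite{CZ26}.

\smallskip
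The closest earlier work is that of Mosca on isolated subanalytic singularities. He proves that bounded harmonic functions extend continuously under a Harnack hypothesis \cite{Mos26a}, and gives a real semialgebraic germ with connected link on which they do not \cite{Mos26b}. In \cite[Sec.~11]{Mos26b} he finds the logarithmic conductance of the neck for surface singularities of type $A$, and predicts continuity there from a reduced model, without proof. The same logarithmic rate governs small eigenvalues in one-parameter degenerations of compact K\"ahler manifolds \cite{DY,Cao26}.

\smallskip
The neck also decides the range of exponents in the uniform Sobolev inequality on resolutions \cite[Thm.~B]{Pan25}, which is proved there for $q<\frac n{n-1}$. We show in Proposition~\ref{prop:Sobolev} that it is false for $q=\frac n{n-1}$.

\subsection*{Singular Hermite--Einstein metrics}
Assume now that $X$ is normal, and put $\omG=\rho^{\frac1{n-1}}\om$. Let $\CE$ be a reflexive sheaf, $\Sing(\CE)$ the set where it is not locally free, and $X^\circ=X^\reg\setminus\Sing(\CE)$. By a \emph{Hermite--Einstein metric} on $\CE$ we mean a smooth metric $h$ on $\CE_{|X\setminus Z}$ such that
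\[
\tr_{\omG}\ii\Theta(h)=\lambda\Id \qquad\text{for a constant }\lambda .
\]
Here $Z\supset X\setminus X^\circ$ is any closed analytic set of codimension at least two. Following \cite{BS94}, we call $h$ \emph{admissible} if $|\Theta(h)|_{h,\om}\in L^2(X,\om^n)$.

\smallskip
For stable $\CE$, Pan \cite[Thm.~C]{Pan25} constructs a Hermite--Einstein metric and proves its uniqueness within a class defined by a priori estimates. He points out that its admissibility is unclear when $n\ge3$, since the energy is no longer controlled by topology. We prove admissibility, together with the converse of the existence theorem.

\begin{bigthm}\label{thm:C}
For a reflexive sheaf $\CE$ on a compact normal hermitian variety $(X,\om)$ of dimension $n\ge2$, the following are equivalent:
\begin{enumerate}
\item $\CE$ is $\omG$-polystable;
\item $\CE$ has an admissible Hermite--Einstein metric;
\item $\CE$ has a Hermite--Einstein metric with $|\Theta(h)|_{h,\om}\in L^1(X,\om^n)$.
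\end{enumerate}
A metric $h$ as in {\rm(iii)} is unique up to an automorphism of $\CE$, is smooth on $X^\circ$, and is admissible. Local sections of $\CE$ have locally bounded $h$-norm. Moreover, $h$ extends to a continuous hermitian metric on the vector bundle $\CE_{|X\setminus\Sing(\CE)}$, and its matrix in a local holomorphic frame satisfies \eqref{eq:modulus} locally.
\end{bigthm}

The exponent $1$ in (iii) cannot be lowered (Remark~\ref{rmk:L1}). To our knowledge, continuity at the singular points of $X$ is new in the K\"ahler case too. At points of $\Sing(\CE)$ we claim only boundedness. Two ideas enter the proof.
\begin{itemize}
\item {\bf Admissibility.} The Chern--Weil formula for the energy has an error term involving $\ddc\om^{n-2}$. This form is $\ddc$-closed, and it is dominated by a multiple of the positive $\ddc$-closed form $\omG^{n-1}$. The convexity of Donaldson's functional then bounds the error using only an $L^1$ bound on the logarithm of the metric.
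\item {\bf The converse.} Slicing by curves, as in \cite{BS94}, shows that holomorphic sections are bounded as soon as the curvature is integrable. The classical vanishing argument then applies.
\end{itemize}

\subsection*{Organization of the article}
\begin{itemize}
\item Section~\ref{sec:prelim} provides cutoff functions and a mean value inequality.
\item Section~\ref{sec:Poincare} proves Theorem~\ref{thm:B}.
\item Section~\ref{sec:Gauduchon} proves a general continuity theorem and Theorem~\ref{thm:A}.
\item Section~\ref{sec:optimal} contains the counterexamples, including Theorem~A$'$.
\item Section~\ref{sec:HE} proves Theorem~\ref{thm:C}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

A variety is an irreducible reduced complex space, and $n\ge2$ throughout. Smooth forms and hermitian metrics are, locally, restrictions of such objects under an embedding in $\BC^N$. In particular, smooth forms have locally bounded $\om$-norm. We normalize $\ddc=\ii\partial\db$ and set
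\[
\Delta u=\tr_\om\ddc u,\qquad |\dd u|^2=\tr_\om(\dd u\w\dc u),\qquad
\Delta^*\phi=\frac{n\,\ddc(\phi\,\om^{n-1})}{\om^n}.
\]
Integrals are taken over the regular locus, and functions are integrated against $\om^n$ unless another measure is indicated.

\subsection{Local setting and cutoff functions}

\begin{setup}\label{setup}
$X$ is a closed analytic subset of pure dimension $n$ of a ball in $\BC^N$, with $N>n$ and $0\in X$. It may be reducible. The metric $\om$ is the restriction of a hermitian metric $\widetilde\om$, which is comparable with $\beta=\ddc|z|^2$ and has bounded derivatives.
\end{setup}

By Lelong's monotonicity theorem, for all $x\in\BC^N$ near $0$ and all small $r$,
\begin{equation}\label{eq:Lelong}
\int_{X\cap B(x,r)}\beta^n\le Cr^{2n}.
\end{equation}
The following cutoff functions are standard (cf.\ \cite{Pan22}).

\begin{lem}\label{lem:cutoff}
Let $(X,\om)$ be a compact hermitian variety, or as in Setup~\ref{setup}. Let $Z\supset X^\sing$ be a nowhere dense closed analytic set. There are smooth functions $0\le\chi_j\le1$, vanishing near $Z$ and increasing to $1$ on $X\setminus Z$, such that $|\dd\chi_j|^2+|\ddc\chi_j|\to0$ in $L^1_{\rm loc}(X)$.
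\end{lem}

\begin{proof}
By a partition of unity we may assume that $Z=\{f_1=\dots=f_m=0\}$ with $\sum|f_i|^2<1/e$. The function $\psi=-\log(-\log\sum|f_i|^2)$ is plurisubharmonic, and $\ddc\psi\ge\dd\psi\w\dc\psi$. Pulling back to a resolution shows that $\Delta\psi\in L^1_{\rm loc}(X)$. Put $\chi_j=\xi(\psi+j)$, where $\xi$ increases from $0$ to $1$ on $[0,1]$ and is constant on either side. Then $|\dd\chi_j|^2+|\ddc\chi_j|\le C\,\mathbf 1_{\{\psi\le1-j\}}\Delta\psi$, and dominated convergence applies.
\end{proof}

\subsection{A mean value inequality}
The next lemma adapts the monotonicity formula for minimal submanifolds to the operator $\Delta$.

\begin{lem}\label{lem:mean}
In Setup~\ref{setup} there are $r_0,C>0$ with the following property. Let $x\in X^\reg\cap B(0,r_0)$ and $r<r_0$, and let $W\ni x$ be open in $X^\reg\cap B(x,2r)$. Let $v\in\mathcal C^2(W)\cap L^1(W)$ satisfy $v\ge0$ and $\Delta v\ge F-\Lambda$, for a function $F\ge0$ and a constant $\Lambda\ge0$. Assume that
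\begin{equation}\label{eq:Green}
\int_W\phi\,\Delta v\le\int_W v\,\Delta^*\phi\qquad\text{for all } 0\le\phi\in\mathcal C^\infty_c(B(x,2r)).
\end{equation}
Then
\[
v(x)+\int_{W\cap B(x,r)}\frac{F}{|z-x|^{2n-2}}\le\frac{C}{r^{2n}}\int_W v+C\Lambda r^2 .
\]
Condition \eqref{eq:Green} holds if $v$ is bounded and $W$ is a union of components of $X^\reg\cap B(x,2r)$.
\end{lem}

\begin{proof}
Let $\beta_x$ be the constant form $\widetilde\om(x)$. Let $s$ be the squared $\beta_x$-distance to $x$, so that $\ddc s=\beta_x$, and put $\sigma=s+\vep^2$ with $\vep<r$. The form $\dd s\w\dc s$ has rank at most one and is bounded by $s\beta_x$. Its $\beta_x$-trace on $X^\reg$ is therefore at most $s$, and for $a>0$,
\[
\Delta_{\beta_x}\sigma^{-a}\le-a(n-1-a)\,\sigma^{-a-1}-a(a+1)\,\vep^2\sigma^{-a-2}.
\]
For a smooth ambient function $\phi$ we have $|\Delta^*\phi-\Delta_{\beta_x}\phi|\le C(|z-x||\nabla^2\phi|+|\nabla\phi|+|\phi|)$. Taking $a=n-1$ and $a=n-\frac32$, we find a constant $C_1$ with
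\[
\Delta^*\sigma^{1-n}\le-\vep^2\sigma^{-n-1}+C_1\sigma^{\frac12-n},\qquad
\Delta^*\sigma^{\frac32-n}\le-\tfrac14\sigma^{\frac12-n}+C_1\sigma^{1-n}.
\]
So $G=\sigma^{1-n}+8C_1\sigma^{\frac32-n}$ satisfies $\Delta^*G\le-\vep^2\sigma^{-n-1}$, once $r_0$ is so small that $8C_1\sigma^{1/2}\le1$.

Let $\chi$ be a standard cutoff, supported in $B(x,2r)$ and equal to $1$ on $B(x,r)$. Then $\Delta^*(\chi G)\le-\chi\vep^2\sigma^{-n-1}+Cr^{-2n}$, and $\int\chi G\le Cr^2$ by \eqref{eq:Lelong}. Now \eqref{eq:Green} gives
\[
\int_W\chi\,v\,\vep^2\sigma^{-n-1}+\int_W\chi\,GF\le Cr^{-2n}\int_Wv+C\Lambda r^2 .
\]
Let $\vep\to0$. Since $x$ is a regular point, the lower limit of the first integral is at least $c\,v(x)$, with $c>0$ independent of $x$. Fatou's lemma handles the second.

For the last assertion, take $Z=X^\sing$ in Lemma~\ref{lem:cutoff}. Then $\chi_j\phi$ has compact support in $W$, so $\int_W\chi_j\phi\,\Delta v=\int_Wv\,\Delta^*(\chi_j\phi)$. The left side converges by monotone convergence, applied to $\Delta v+\Lambda$. The right side converges because $v$ is bounded and $\Delta^*(\chi_j\phi)\to\Delta^*\phi$ in $L^1$.
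\end{proof}

\section{A Poincar\'e inequality on analytic sets}\label{sec:Poincare}

To prove Theorem~\ref{thm:B}, we present $X$, at each point and each scale, as a branched cover of a box. Its slices are connected covers of a disc, and most of them have polynomially separated branch points.

\subsection{Adapted projections}

\begin{lem}\label{lem:box}
Let $Y\ni0$ be an analytic set of pure dimension $k$ near $0\in\BC^M$, with $0<k<M$. There are $a,r_0\in(0,\frac12)$ and finitely many unitary coordinate systems $(z',z'')\in\BC^k\times\BC^{M-k}$ such that:
\begin{enumerate}
\item in each of them, $0$ is isolated in $Y\cap\{z'=0\}$;
\item for all $y\in B(0,r_0)$ and $r<r_0$, there are one of these systems and $b\in[a,\frac12]$ for which $Y$ does not meet
$\{|z'-y'|\le ar,\ \tfrac14br\le|z''-y''|\le br\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For any germ of dimension at most $k$, condition (i) holds on a dense open set of unitary systems. Choose a dense sequence $(L_i)$ of systems satisfying (i) for $Y$. Suppose that for every large $j$, (ii) fails for $L_1,\dots,L_j$ and $a=r_0=1/j$, at some pair $(y_j,r_j)$.

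By Lelong's theorem, the sets $Y_j=(Y-y_j)/r_j$ have bounded volume in the unit ball. By Bishop's compactness theorem \cite{Bis64} (see \cite[\S15.5]{Chi89}), a subsequence converges there, in the local Hausdorff sense, to an analytic set $Y_\infty$ that is empty or of pure dimension $k$. For some $L_i$, the set $Y_\infty\cap\{z'=0\}$ has no point near $0$ other than possibly $0$. So there are small $a_0,b>0$ such that the compact set $\{|z'|\le a_0,\ b/4\le|z''|\le b\}$ misses $Y_\infty$. It then misses $Y_j$ for large $j$ in the subsequence, which is a contradiction.
\end{proof}

\subsection{Branched covers of the disc}
For a finite covering $f$ and a function $u$ on its total space, let $u_+$ and $u_-$ be the maximum and the minimum of $u$ on the fibres of $f$. The next lemma is a length--area estimate. We write $\dd V$ for Lebesgue measure.

\begin{lem}\label{lem:disc}
Let $S\subset\{|w|<\frac14\}$ consist of at most $m$ points, with mutual distances at least $\sigma\in(0,\frac14]$. Let $f:\mathcal R\to\BD\setminus S$ be a connected unramified covering with at most $d$ sheets. Then for $u\in\mathcal C^1(\mathcal R)$,
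\[
\int_{\frac12<|w|<1}(u_+-u_-)^2\,\dd V\le C(d,m)\,|\log\sigma|\int_{\mathcal R}\dd u\w\dc u .
\]
\end{lem}

\begin{proof}
Put $g(w)=\sum_{f(y)=w}|\nabla u(y)|$, where the gradient is taken for the pulled-back flat metric. Then $\|g\|_{L^2}^2\le C\int_{\mathcal R}\dd u\w\dc u$. Fix $w_j\in S$. Averaging over radii, we find a circle centred at $w_j$, of radius between $\sigma/8$ and $\sigma/4$, along which $\int g\le C\|g\|_{L^2}$. By the Cauchy--Schwarz inequality,
\[
\int_{\BD\cap\{|w-w_j|>\sigma/8\}}\frac{g\,\dd V}{|w-w_j|}\le C|\log\sigma|^{1/2}\|g\|_{L^2}.
\]
Averaging over angles, we find a radial segment from this circle to $\partial\BD$ that misses $S$ and along which $\int g\le C|\log\sigma|^{1/2}\|g\|_{L^2}$.

For $R\in(\frac12,1)$, let $\Gamma_R$ be the union of the circle $\{|w|=R\}$, the small circles, and the parts of the segments inside $\{|w|\le R\}$. This is a connected finite planar graph. Each bounded face is a disc containing at most one point of $S$, and the unbounded face contains none. Hence $\pi_1(\Gamma_R)\to\pi_1(\BD\setminus S)$ is onto, and $f^{-1}(\Gamma_R)$ is connected. Any two points of $f^{-1}(\Gamma_R)$ are joined in it by a simple path. So on $\{|w|=R\}$,
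\[
u_+-u_-\le\int_{\Gamma_R}g\le C|\log\sigma|^{1/2}\|g\|_{L^2}+\int_{|w|=R}g .
\]
It remains to square this and integrate in $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
We work in Setup~\ref{setup}, and may assume that $\om=\beta$. It suffices to bound the variance of $u$ on $U(x,r/K)$ by its energy on $U(x,r)$, which we may assume finite.

\step{Step 1: Finitely many models.}
Apply Lemma~\ref{lem:box} to $X$. For each resulting system, the map $p(z)=z'$ makes a neighbourhood of $0$ in $X$ a branched cover of a ball in $\BC^n$, with at most $d$ sheets. Choose a hypersurface $\Sigma\ni0$ of a smaller ball, over whose complement $X$ is smooth and $p$ is unramified.

Apply Lemma~\ref{lem:box} to each such $\Sigma$, and call the resulting coordinates $(t,w)\in\BC^{n-1}\times\BC$. We may use one constant $a$ for all these applications. Near $0$, the hypersurface $\Sigma$ is the zero set of a Weierstrass polynomial $P(t,w)$ without multiple factors, of degree at most $m$, whose roots have modulus less than $\frac12$. Its discriminant $\delta(t)$ is not identically zero, so $|\delta|^{-\eta}$ is integrable near $0$ for some $\eta>0$. There are finitely many such models. We fix $d,m,\eta$ valid for all of them, and shrink $r_0$ accordingly.

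\step{Step 2: A box at $(x,r)$.}
Lemma~\ref{lem:box}(ii) for $X$ at $(x,r)$ selects $p$ and $b$. The same statement for $\Sigma$ at $(p(x),ar)$ selects $(t,w)$ and a number $b'$. Translate $x$ to the origin and dilate by $1/r$. In the new coordinates, set
\[
B'=\{|t|<a^2\},\quad D=\{|w|<ab'\},\quad\Pi=B'\times D,\quad Q=\Pi\times\{|z''|<b\}.
\]
Then $\Pi\subset\{|z'|<a\}$ and $B(0,a^2)\subset Q\subset B(0,1)$. By construction,
\begin{equation}\label{eq:box}
X\cap Q\subset\{|z''|<b/4\},\qquad\Sigma\cap\Pi\subset B'\times\tfrac14D .
\end{equation}
In particular, $p:X\cap Q\to\Pi$ is proper. Let $V$ be the component of $x$ in $X^\reg\cap Q$. It is contained in the dilate of $U(x,r)$. The set $V^*=V\setminus p^{-1}(\Sigma)$ is connected, and it is a covering of $\Pi\setminus\Sigma$ with at most $d$ sheets. Put
\[
I=\int_V\dd u\w\dc u\w\beta^{n-1}.
\]

\step{Step 3: The slices are connected.}
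This is the classical argument of Zariski. Let $B^*\subset B'$ be the connected open set where the discriminant does not vanish. For $t\in B^*$, let $\mathcal R_t$ be the part of $V^*$ above $\{t\}\times D$. Over $B^*$, the points of $\Sigma\cap(\{t\}\times D)$ move holomorphically, do not collide, and stay in $\frac14D$. Hence the curves $\mathcal R_t$ form a locally trivial fibration over $B^*$. Its total space is connected, being the complement of a proper analytic subset of $V^*$.

Fix $w_0\in D\setminus\frac14D$. By \eqref{eq:box}, the covering is trivial over the ball $B'\times\{w_0\}$, so the fibration has a continuous section. The components of the fibres that meet this section form an open and closed subset of the total space. Therefore every $\mathcal R_t$ with $t\in B^*$ is connected.

\step{Step 4: Comparing the sheets.}
The functions $u_\pm$ are bounded and locally Lipschitz on $\Pi\setminus\Sigma$. With $\beta_0=\ddc|z'|^2\le\beta$, we have
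\[
\int_\Pi|\nabla u_\pm|^2\,\dd V\le C\int_V\dd u\w\dc u\w\beta_0^{n-1}\le CI .
\]
Almost every real line parallel to a coordinate axis misses $\Sigma$, so $u_\pm\in W^{1,2}(\Pi)$. The Euclidean Poincar\'e inequality gives constants $c_\pm$ such that
\begin{equation}\label{eq:upm}
\int_\Pi|u_\pm-c_\pm|^2\,\dd V\le CI .
\end{equation}
In the original coordinates, the set $\{|\delta|<r^{2n/\eta}\}$ has volume at most $Cr^{2n}$, whereas $B'$ has volume $c\,r^{2n-2}$. So for small $r$, we have $|\delta|\ge r^{2n/\eta}$ on a subset $B''\subset B^*$ that fills at least half of $B'$. For $t\in B''$, the roots of $P$ are at mutual distance at least $\sigma=r^{n/\eta}$, and this remains true after $D$ is dilated to the unit disc. Apply Lemma~\ref{lem:disc} to $\mathcal R_t$ and integrate over $B''$:
\[
\int_{B''\times(D\setminus\frac12D)}(u_+-u_-)^2\,\dd V\le C|\log r|\,I .
\]
The domain of integration has volume bounded below. Together with \eqref{eq:upm}, this gives $|c_+-c_-|^2\le C|\log r|\,I$. Since $u_-\circ p\le u\le u_+\circ p$, the function $v=u-c_+$ satisfies
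\begin{equation}\label{eq:J0}
\int_Vv^2\,\beta_0^n\le C|\log r|\,I .
\end{equation}

\step{Step 5: From $\beta_0^n$ to $\beta^n$.}
We argue as in the proof of the Chern--Levine--Nirenberg inequalities. For $0\le k\le n$, put
\[
\Pi_k=\Big(1-\frac k{2n}\Big)\Pi,\qquad J_k=\int_{V\cap p^{-1}(\Pi_k)}v^2\,\beta^k\w\beta_0^{n-k}.
\]
Let $k\ge1$, and let $\chi$ be the pullback by $p$ of a cutoff supported in $\Pi_{k-1}$ and equal to $1$ on $\Pi_k$. Then $\dd\chi\w\dc\chi\le C\beta_0$. Set $f=\chi v$ and $T=\beta^{k-1}\w\beta_0^{n-k}$. By \eqref{eq:box} and Lemma~\ref{lem:cutoff}, we may integrate by parts:
\[
\int_Vf^2\beta\w T=-2\int_Vf\,\dd f\w\dc|z|^2\w T
\le2\Big(\int_Vf^2\beta\w T\Big)^{\frac12}\Big(\int_V\dd f\w\dc f\w T\Big)^{\frac12}.
\]
Here we used $\dd|z|^2\w\dc|z|^2\le\beta$ on $Q$. Hence $J_k\le C(I+J_{k-1})$, and \eqref{eq:J0} yields $J_n\le C|\log r|\,I$. The set $V\cap p^{-1}(\Pi_n)$ contains the dilate of $U(x,a^2r/2)$. Undoing the dilation proves the theorem with $K=2/a^2$. \qed

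\section{Singular Gauduchon metrics}\label{sec:Gauduchon}

\subsection{A continuity theorem}
We allow vector-valued functions, in view of the application to Hermite--Einstein metrics.

\begin{thm}\label{thm:cont}
In Setup~\ref{setup}, let $u:X^\reg\to\CK$ be a $\mathcal C^1$ map to a compact convex subset of a Euclidean space. Assume that there is $A\ge1$ such that, for every $c\in\CK$, some $v_c\in\mathcal C^2(X^\reg)$ satisfies
\[
A^{-1}|u-c|^2\le v_c\le A|u-c|^2,\qquad\Delta v_c\ge A^{-1}|\dd u|^2-A .
\]
Then $|\dd u|\in L^2$ near $0$, and there are $\alpha,C,r_0>0$ such that
\begin{equation}\label{eq:osc}
\osc_{U(x,r)}u\le C|\log r|^{-\alpha}\qquad\text{for all } x\in X^\reg\cap B(0,r_0),\ r<r_0 .
\end{equation}
In particular, near $0$, the map $u$ satisfies \eqref{eq:modulus} and extends continuously to the normalization of $X$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:mean}, applied to any $v_c$ on $X^\reg\cap B(x,2r)$, shows that $|\dd u|\in L^2$ near $0$. The constants below do not depend on $x$.

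\step{Step 1: One scale.}
Let $c\in\CK$ be the mean of $u$ on $U(x,3r)$. For $y\in U(x,r)$ we have $U(y,2r)\subset U(x,3r)$. Apply Lemma~\ref{lem:mean} to $v_c$ at all such $y$, and then Theorem~\ref{thm:B}. With $3K$ renamed $K$, we obtain
\begin{equation}\label{eq:onescale}
\big(\osc_{U(x,r)}u\big)^2+\int_{U(x,r)}\frac{|\dd u|^2}{|z-x|^{2n-2}}
\le\frac{C|\log r|}{r^{2n-2}}\int_{U(x,Kr)}|\dd u|^2+Cr^2 .
\end{equation}

\step{Step 2: Hole-filling.}
Fix a large $k_0$. For $k\ge k_0$, put
\[
U_k=U(x,K^{-k}),\qquad e_k=K^{(2n-2)k}\int_{U_k}|\dd u|^2,\qquad S_k=\sum_{j\ge k}e_j .
\]
Since $n\ge2$, summing a geometric series gives $S_k\le C\int_{U_k}|\dd u|^2|z-x|^{2-2n}$. In particular $S_{k_0}\le C$, by Lemma~\ref{lem:mean}. With $r=K^{-k-1}$, inequality \eqref{eq:onescale} gives a constant $C_1\ge1$ such that
\begin{equation}\label{eq:iter}
\big(\osc_{U_{k+1}}u\big)^2+S_{k+1}\le C_1\big(k\,e_k+K^{-2k}\big).
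\end{equation}
As $e_k=S_k-S_{k+1}$, we deduce that
\[
\Big(1+\frac1{C_1k}\Big)S_{k+1}\le S_k+K^{-2k}.
\]
Let $2\alpha=1/C_1$. Then $(1+\frac1k)^{2\alpha}\le1+\frac1{C_1k}$, and so $(k+1)^{2\alpha}S_{k+1}\le k^{2\alpha}S_k+k^{2\alpha}K^{-2k}$. Summing over $k$ gives $S_k\le Ck^{-2\alpha}$.

\step{Step 3: Oscillation.}
Some $j$ with $k\le j<2k$ satisfies $e_j\le S_k/k$. For this $j$, inequality \eqref{eq:iter} gives
\[
\big(\osc_{U_{2k}}u\big)^2\le\big(\osc_{U_{j+1}}u\big)^2\le C_1(2S_k+K^{-2k})\le Ck^{-2\alpha}.
\]
This proves \eqref{eq:osc}. We have $y\in U(x,Cd_\om(x,y))$ when $y$ is $d_\om$-close to $x$, whence \eqref{eq:modulus}. Finally, a point of the normalization has arbitrarily small connected neighbourhoods, and these stay connected when the preimage of $X^\sing$ is removed. By \eqref{eq:osc}, the oscillation of $u$ on them tends to zero.
\end{proof}

\begin{cor}\label{cor:scalar}
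The conclusions of Theorem~\ref{thm:cont} hold for every bounded real function $u\in\mathcal C^2(X^\reg)$ with $|\Delta u|\le C(1+|\dd u|)$.
\end{cor}

\begin{proof}
Take $v_c=(u-c)^2$. Then $\Delta v_c=2|\dd u|^2+2(u-c)\Delta u\ge|\dd u|^2-C'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
By \cite[Thms.~A and A$'$]{Pan25}, there is a smooth solution $\rho$ on $X^\reg$ with $C^{-1}\le\rho\le C$. Its equation reads
\[
\ddc\rho\w\om^{n-1}+2\,\dd\rho\w\dc\om^{n-1}+\rho\,\ddc\om^{n-1}=0,
\]
so $|\Delta\rho|\le C(1+|\dd\rho|)$. Cover $X$ by finitely many charts and apply Corollary~\ref{cor:scalar}. This gives the continuous extension, the estimate \eqref{eq:modulus}, and $|\dd\rho|\in L^2(X)$. For uniqueness we put $\Omega=\rho\,\om^{n-1}$ and use the following lemma.

\begin{lem}\label{lem:Liouville}
Let $Z\supset X^\sing$ be a proper closed analytic subset of $X$, and let $v\in\mathcal C^2(X\setminus Z)$ be bounded. If one of the forms $\ddc v\w\Omega$ and $\ddc(v\Omega)$ is nonnegative, then that form vanishes.
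\end{lem}

\begin{proof}
Integrate the form against $\chi_j$. Since $\ddc\Omega=0$, the two possible integrals are
\[
\int v\,(\ddc\chi_j\w\Omega+2\,\dd\chi_j\w\dc\Omega)\qquad\text{and}\qquad\int v\,\ddc\chi_j\w\Omega .
\]
Both tend to zero, by Lemma~\ref{lem:cutoff} and because $|\dc\Omega|\le C(1+|\dd\rho|)\in L^2$.
\end{proof}

Let $f\rho$ be another smooth positive solution, and put $v=1/(1+f)$. From $\ddc(f\Omega)=0$ and $\ddc\Omega=0$ we get
\[
\ddc(v\Omega)=2(1+f)^{-3}\,\dd f\w\dc f\w\Omega\ge0 .
\]
By Lemma~\ref{lem:Liouville}, $f$ is constant on the connected manifold $X^\reg$. This is the usual parabolicity argument; see \cite{Yin26} for the uniqueness problem on general noncompact manifolds. \qed

\section{Optimality}\label{sec:optimal}

For $k\ge3$, let $X_k$ be the quotient of $\BP^1\times\BP^1$ by the $k$-th roots of unity, acting by $\zeta\cdot(a,b)=(\zeta a,\zeta^{-1}b)$. It is a normal projective surface whose singular points are the images of $\{0,\infty\}^2$. Near the image $o$ of $(0,0)$,
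\[
X_k=\{xy=z^k\}\subset\BC^3,\qquad x=a^k,\quad y=b^k,\quad z=ab .
\]

\subsection{Proof of Theorem A$'$}
If $\ddc(\rho\om)=0$ on $X_k^\reg$, then $\rho$ is also the Gauduchon factor of $\om+\om_{\rm FS}$ on $X_k\times\BP^{n-2}$. So it is enough to treat $X=X_k$.

\step{Step 1: A K\"ahler metric.}
Let $\iota(a,b)=(b,a)$, and let $G$ be the compact group generated by $\iota$ and the rotations of $a$ and $b$. It acts on $X$ and preserves $\Phi=|x|^2+|y|^2+|z|^2$. We claim that there is a $G$-invariant K\"ahler metric $\om_0$ on $X$ equal to $\ddc\Phi$ near $o$.

Start from the restriction of an invariant Fubini--Study metric, with an invariant potential $\phi$ near $o$. Add $\vep\,\ddc(\chi\log\Phi)$, where $\chi$ is an invariant cutoff equal to $1$ near $o$ and $\vep$ is small. Then, near $o$, replace the potential $\phi+\vep\log\Phi$ by its regularized maximum with $\Phi-A$, for $A$ large. This proves the claim. In the rest of the proof, $\Delta$ and all norms refer to $\om_0$.

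\step{Step 2: An odd function.}
Choose nonzero, nonnegative, rotation-invariant smooth $(1,1)$-forms $\nu_1,\nu_2$ on $\BP^1$, of equal mass, supported in $\{1<|a|<2\}$ and $\{3<|a|<4\}$ respectively. Write $\nu_2-\nu_1=\ddc g$ with $g$ smooth and rotation-invariant. Put
\[
\gamma=g(a)\,\nu_1(b)-g(b)\,\nu_1(a),\qquad\mu=\nu_2(a)\w\nu_1(b).
\]
These forms descend to smooth forms with compact support in $X^\reg$, and $\ddc\gamma=\mu-\iota^*\mu$. The support of $\mu$ lies in the connected open set $X_+=X^\reg\cap\{|a|>|b|\}$.

Remove small balls around the singular points, so as to exhaust $X^\reg$ by smooth connected $G$-invariant domains $W_j$, with $W_1\supset\operatorname{supp}\gamma$. Solve
\[
\ddc u_j\w\om_0=-\ddc\gamma\ \text{ on } W_j,\qquad u_j=0\ \text{ on }\partial W_j .
\]
By uniqueness, $u_j$ is rotation-invariant and odd under $\iota$. It therefore vanishes on $\{|a|=|b|\}$, and the maximum principle gives $u_j\ge0$ on $W_j\cap X_+$. Since $u_j$ has mean zero on $W_1$,
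\[
\|\dd u_j\|_{L^2(W_j)}^2\le C\|u_j\|_{L^2(W_1)}\le C'\|\dd u_j\|_{L^2(W_1)}.
\]
By interior estimates, the $u_j$ are uniformly bounded on $\operatorname{supp}\ddc\gamma$. By the maximum principle, they are uniformly bounded everywhere. A subsequence converges to a bounded, odd, smooth function $u$ on $X^\reg$ with $\ddc(u\om_0+\gamma)=0$. On $X_+$ the function $u$ is nonnegative, superharmonic and not identically zero, so it is positive. It is harmonic near $o$.

For small $t>0$, put
\[
\rho=1+tu,\qquad\om=\om_0+\frac{t\gamma}{1+tu}.
\]
Then $\om$ is a hermitian metric on $X$, equal to $\om_0$ near the singular points. Since $\rho\om=\om_0+t(u\om_0+\gamma)$, its Gauduchon factor is $\rho$. By Theorem~\ref{thm:A}, $u$ is continuous at $o$, and $u(o)=0$ because $u$ is odd.

\step{Step 3: A barrier.}
Let $\kappa=k/2$, and fix $\alpha'>\frac1{\kappa-1}=\frac2{k-2}$. Perturbing an affine function, choose a smooth $h:[1,\kappa]\to[0,1]$ with
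\[
h(1)=1,\qquad h(\kappa)=0,\qquad h''>0,\qquad h'(1)>-\alpha'.
\]
Put $T=-\log\Phi$, $L=-\log|x|^2$ and $\tau=L/T\ge1$. On the open set $W=\{\Phi<\vep,\ |x|^2>\Phi^\kappa\}$, where $\tau<\kappa$, define
\[
\psi=T^{-\alpha'}h(\tau).
\]
On $\overline W\setminus\{o\}$ we have $x\ne0$, and so $|x|^2\ge\Phi^\kappa>|z|^k=|xy|$. Hence $\overline W\setminus\{o\}\subset X_+$. The conormal line of $X$ is spanned by $y\,\dd x+x\,\dd y-kz^{k-1}\dd z$. As $|x|>|y|$, the restriction of $\dd x$ to $X$ has squared norm at least $\frac12$. Therefore, on $W$,
\[
\Delta L=0,\qquad\Phi|\dd L|^2\ge\tfrac12e^{(\tau-1)T},\qquad1\le-\Phi\Delta T\le2,\qquad\Phi|\dd T|^2\le1 .
\]
View $\psi$ as a function of $(L,T)$. Then $\psi_T=-T^{-\alpha'-1}(\alpha'h+\tau h')$ and $\psi_{LL}\ge cT^{-\alpha'-2}$, while $\psi_{LT}$ and $\psi_{TT}$ are $O(T^{-\alpha'-2})$. Absorbing the mixed term by the Cauchy--Schwarz inequality, we get
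\[
\Phi\,T^{\alpha'+1}\Delta\psi\ge(\alpha'h+\tau h')(-\Phi\Delta T)+\frac{c\,e^{(\tau-1)T}-C}{T}.
\]
The first term on the right is bounded, and it is bounded below by a positive constant for $\tau$ in some interval $[1,1+\eta]$. The second term is at least $-C/T$, and it tends to $+\infty$ with $T$, uniformly for $\tau\ge1+\eta$. So $\Delta\psi\ge0$ on $W$ if $\vep$ is small.

The function $\psi$ vanishes where $\tau=\kappa$ and tends to $0$ at $o$. The function $u$ is positive on the compact set $\overline W\cap\{\Phi=\vep\}$. The maximum principle gives $u\ge c\psi$ on $W$ for some $c>0$. On the $x$-axis $\tau=1$, and thus
\[
\rho(x,0,0)-\rho(o)\ge c\,\big|\log|x|\big|^{-\alpha'}\qquad\text{for small }x\ne0 .
\]
On the other hand, apply \eqref{eq:modulus} to $(x,0,0)$ and $(sx,0,0)$ and let $s\to0^+$. This bounds the left side by $C|\log|x||^{-\alpha}$. Hence $\alpha\le\alpha'$, for every $\alpha'>\frac2{k-2}$. \qed

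\begin{rmk}
The factor $|\log r|$ in Theorem~\ref{thm:B} cannot be replaced by $o(|\log r|)$. Otherwise the coefficient of $e_k$ in \eqref{eq:iter} would be $o(k)$, and the proof of Theorem~\ref{thm:cont} would give every exponent $\alpha$.
\end{rmk}

\subsection{The critical Sobolev exponent}
Let $\pi:\hX\to X$ be a log resolution, $\homg$ a hermitian metric on $\hX$, and $\om_\vep=\pi^*\om+\vep\homg$. Building on \cite{GPSS}, Pan \cite[Thm.~B]{Pan25} proves that
\begin{equation}\label{eq:Sob}
\Big(\int_{\hX}|f|^{2q}\om_\vep^n\Big)^{1/q}\le C_S\int_{\hX}\big(|\dd f|_{\om_\vep}^2+f^2\big)\om_\vep^n
\end{equation}
with $C_S$ independent of $\vep$, for every $q\in(1,\frac n{n-1})$. For K\"ahler metrics with an entropy bound, the corresponding inequality does hold at its endpoint exponent \cite{ZZ26}. Here it does not.

\begin{prop}\label{prop:Sobolev}
Let $X=X_4\times\BP^{n-2}$, and let $\pi$ be induced by the minimal resolution of $X_4$. For any $\om$ and $\homg$, the best constant in \eqref{eq:Sob} with $q=\frac n{n-1}$ satisfies $C_S\ge c\,|\log\vep|^{1/n}$ for small $\vep$.
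\end{prop}

\begin{proof}
Let $t$ be an affine coordinate on $\BP^{n-2}$, and put $w=y/z^2$, so that $x=z^2/w$ and $y=z^2w$. The middle exceptional curve above $o$ is covered by two toric charts, with coordinates $(w,z/w)$ and $(1/w,zw)$. Put $L=|\log\vep|$ and $\lambda^2=\vep L$. Consider the region
\[
\{|z|\le\lambda,\ \ |t|\le\lambda,\ \ \vep^{1/8}\le|w|\le\vep^{-1/8}\}\subset\hX .
\]
Where $|w|\le1$ in this region,
\begin{align*}
|\dd(z/w)|^2&\le C\big(\vep^{-1/4}|\dd z|^2+\vep^{1/2}L\,|\dd w|^2\big),\\
|\dd x|^2+|\dd y|^2&\le C\big(\vep^{3/4}L\,|\dd z|^2+\vep^{3/2}L^2|\dd w|^2\big).
\end{align*}
The part $|w|\ge1$ is symmetric. Hence on the whole region, $\om_\vep$ is uniformly equivalent to the product metric $|\dd z|^2+|\dd t|^2+\vep\,\om_{\rm FS}(w)$.

Let $\xi$ be a cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and take
\[
f=\xi(|z|/\lambda)\;\xi(|t|/\lambda)\;\xi\big(8\big|\log|w|\big|/L\big).
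\]
The Dirichlet integral in $w$ is conformally invariant, and that of the last factor is $O(1/L)$. So the integral on the right of \eqref{eq:Sob} is at most
\[
C\big(\vep\lambda^{2n-4}+\lambda^{2n-2}/L+\vep\lambda^{2n-2}\big)\le C\vep^{n-1}L^{n-2}.
\]
The left side is at least $c(\vep\lambda^{2n-2})^{\frac{n-1}n}=c\,\vep^{n-1}L^{n-2+\frac1n}$.
\end{proof}

\section{Singular Hermite--Einstein metrics}\label{sec:HE}

In this section $X$ is a compact normal variety. We scale $\rho$ so that $\int_X\omG^n=1$, and keep the notation $\Omega=\omG^{n-1}$.

\subsection{Stability and approximation}
We recall the definitions of \cite[Sec.~4]{Pan25}. For a torsion-free sheaf $\CF$ and a resolution $\pi$, the degree $\deg\CF$ is the integral of $c_1^{\rm BC}(\det(\pi^*\CF/\mathrm{Tor}))\w\pi^*\Omega$. Exceptional divisors have degree zero, so the degree depends only on the reflexive sheaf $\det\CF$. Put
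\[
\mu(\CF)=\frac{\deg\CF}{\rk\CF},\qquad\lambda(\CF)=2\pi n\,\mu(\CF).
\]
A reflexive sheaf $\CE$ is \emph{stable} if $\mu(\CF)<\mu(\CE)$ for all subsheaves with $0<\rk\CF<\rk\CE$. It is \emph{polystable} if it is a direct sum of stable sheaves of equal slope. We use the following result as it stands.

\begin{thm}[{Pan \cite[Thm.~A$'$, Sec.~4.2, Thm.~5.3 and proof of Thm.~C]{Pan25}}]\label{thm:Pan}
Let $\CE$ be a stable reflexive sheaf. There is a resolution $\pi:\hX\to X$, an isomorphism over $X^\circ$, such that $E=\pi^*\CE/\mathrm{Tor}$ is locally free. There are a hermitian metric $\homg=\pi^*\om+\theta$ on $\hX$ with $\dd\theta=0$, a smooth metric $h_E$ on $E$, a quasi-plurisubharmonic function $\varphi\le-1$ on $\hX$, and a sequence $\vep_j\to0$, such that the metrics $\om_j=\pi^*\om+\vep_j\homg$ have the following properties.
\begin{enumerate}
\item $\om_j$ has a Gauduchon factor $\rho_j$ with $C^{-1}\le\rho_j\le C$, and $\rho_j\to\rho$ in $\mathcal C^\infty_{\rm loc}(X^\circ)$.
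\item $E$ has a Hermite--Einstein metric $h_j=h_Ee^{s_j}$ with respect to $\rho_j^{1/(n-1)}\om_j$. The Einstein constants $\lambda_j$ tend to $\lambda(\CE)$, and $|s_j|_{h_E}\le-C\varphi$.
\item $h_j$ converges in $\mathcal C^\infty_{\rm loc}(X^\circ)$ to a Hermite--Einstein metric $h^{\rm HE}$ on $\CE$, with constant $\lambda(\CE)$.
\end{enumerate}
\end{thm}

\subsection{The $L^2$-estimate of the curvature}
We first work on a manifold. The two identities in the next proof are Donaldson's \cite{Don85}; for the Gauduchon case compare \cite{NZ18}. The point is to test them against the forms $\Psi\pm\Xi$.

\begin{prop}\label{prop:BC}
Let $(Y,\eta)$ be a compact hermitian manifold of dimension $n$, and put $\Xi=\ddc\eta^{n-2}$. Let $\Psi$ be a $\ddc$-closed $(n-1,n-1)$-form with $-\Psi\le\Xi\le\Psi$. Let $k_t=k_0e^{ts}$ be a path of metrics on a holomorphic vector bundle, and put $F_t=\ii\Theta(k_t)$. Then
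\[
\Big|\int_Y\Tr(F_1^2-F_0^2)\w\eta^{n-2}+2\int_Y\Tr(sF_0)\w\Xi\Big|\le2\int_Y\Tr\big(s(F_1-F_0)\big)\w\Psi .
\]
\end{prop}

\begin{proof}
Let $D_t'$ be the $(1,0)$-part of the Chern connection of $k_t$, so that $\dot F_t=\ii\db D_t's$. The Bianchi identity and the relation $\Tr(sD_t's)=\frac12\partial\Tr s^2$ give
\begin{equation}\label{eq:Donaldson}
\frac{\dd}{\dd t}\Tr F_t^2=-2\,\ddc\Tr(sF_t),\qquad
\frac{\dd}{\dd t}\Tr(sF_t)=\ii\Tr(D_t's\w\db s)-\frac12\ddc\Tr s^2 .
\end{equation}
The $(1,1)$-form $\ii\Tr(D_t's\w\db s)$ is nonnegative, because $s$ is $k_t$-self-adjoint.

For an $(n-1,n-1)$-form $\Gamma$, put $M_\Gamma(t)=\int_Y\Tr(sF_t)\w\Gamma$. By the second identity, $M_\Gamma$ is nondecreasing whenever $\Gamma$ is nonnegative and $\ddc$-closed. This applies to $\Gamma=\Psi\pm\Xi$ and to $\Gamma=\Psi$. Hence, for $t\in[0,1]$,
\[
|M_\Xi(t)-M_\Xi(0)|\le M_\Psi(t)-M_\Psi(0)\le M_\Psi(1)-M_\Psi(0).
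\]
By the first identity, $\int_Y\Tr(F_1^2-F_0^2)\w\eta^{n-2}=-2\int_0^1M_\Xi(t)\,\dd t$. The result follows.
\end{proof}

\begin{thm}\label{thm:adm}
The metric $h^{\rm HE}$ of Theorem~\ref{thm:Pan} is admissible.
\end{thm}

\begin{proof}
Since $\theta$ is closed, $\dd\om_j=(1+\vep_j)\pi^*\dd\om$ and $\ddc\om_j=(1+\vep_j)\pi^*\ddc\om$. These are pullbacks of smooth ambient forms, and $\pi^*\om\le\om_j$. Their $\om_j$-norms are therefore bounded independently of $j$. So there is a uniform constant $B$ such that
\[
-\Psi_j\le\ddc\om_j^{n-2}\le\Psi_j,\qquad\text{where }\Psi_j=B\rho_j\,\om_j^{n-1}.
\]
Apply Proposition~\ref{prop:BC} with $\eta=\om_j$, $\Psi=\Psi_j$, $k_0=h_E$ and $s=s_j$. The form $F_0$ is fixed and smooth, and $\Psi_j\le C\homg^{n-1}$. By the Hermite--Einstein equation, $F_1\w\Psi_j$ is a uniformly bounded scalar multiple of $\om_j^n\Id$. It follows that
\[
\Big|\int_{\hX}\Tr(\ii\Theta(h_j))^2\w\om_j^{n-2}\Big|\le C+C\int_{\hX}|s_j|_{h_E}\,\homg^n\le C+C'\int_{\hX}(-\varphi)\,\homg^n<\infty .
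\]
Now use the pointwise identity
\[
|\Theta(h_j)|^2_{h_j,\om_j}\,\om_j^n=|\tr_{\om_j}\ii\Theta(h_j)|^2_{h_j}\,\om_j^n-n(n-1)\Tr(\ii\Theta(h_j))^2\w\om_j^{n-2}.
\]
Here $\tr_{\om_j}\ii\Theta(h_j)=\lambda_j\rho_j^{1/(n-1)}\Id$ is uniformly bounded. Hence $\int_{\hX}|\Theta(h_j)|^2_{h_j,\om_j}\om_j^n\le C$, and Fatou's lemma on $X^\circ$ finishes the proof.
\end{proof}

\subsection{Bundles with integrable curvature}
On a manifold and with $L^2$ curvature, the next statement goes back to Bando and Siu \cite{BS94}; see \cite{CW24,Che22} for normal K\"ahler spaces.

\begin{prop}\label{prop:bounded}
In Setup~\ref{setup}, let $Z\supset X^\sing$ be a closed analytic set of dimension at most $n-2$. Let $(V,h)$ be a hermitian holomorphic bundle on $X\setminus Z$ with $|\Theta(h)|\in L^1$ and $|\tr_\om\ii\Theta(h)|\le C$. Then every holomorphic section $\tau$ of $V$ has bounded norm near $0$.
\end{prop}

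\begin{proof}
Put $v=\log(1+|\tau|^2)\ge0$. Then $\ddc v\ge-\langle\ii\Theta(h)\tau,\tau\rangle/(1+|\tau|^2)$. So $\Delta v\ge-C$, and $\gamma=\ddc v+g\beta$ is nonnegative for a constant multiple $g$ of $|\Theta(h)|$. In view of Lemma~\ref{lem:mean}, with $W=X\cap B(x,2r)\setminus Z$ and $r$ fixed, it suffices to show that $v$ is integrable near $0$ and satisfies \eqref{eq:Green}.

\step{Step 1: Slicing.}
Let $q:\BC^N\to\BC^{n-1}$ be a generic linear map, and put $\Xi_q=(\ddc|q|^2)^{n-1}$. Since $\dim Z\le n-2$, the set $Z\cap\ker q$ has no point near $0$ other than possibly $0$. Choose small $b,\eta>0$ such that the compact set
\[
Y=X\cap\{b\le|z|\le2b,\ |q|\le\eta\}
\]
misses $Z$. Then $v$ is bounded on $Y$. Let $\chi$ be a cutoff supported in $B(0,2b)$ and equal to $1$ on $B(0,b)$. For almost every $t$, the slice $\mathcal R_t=X\cap q^{-1}(t)$ is a smooth curve disjoint from $Z$. For such $t$ with $|t|<\eta$, integrate $\ddc v$ by parts on $\mathcal R_t$, first against $\chi$ and then against $\chi|z|^2$. This gives
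\[
\int_{\mathcal R_t}\chi\gamma\le\int_{\mathcal R_t}\chi g\beta+C\int_{\mathcal R_t\cap Y}\beta,\qquad
\int_{\mathcal R_t}\chi v\beta\le\int_{\mathcal R_t}\chi\gamma+C\int_{\mathcal R_t\cap Y}\beta .
\]
Integrating in $t$, we see that $\gamma\w\Xi_q$ and $v\beta\w\Xi_q$ have finite mass near $0$.

\step{Step 2: Green's formula.}
The forms $\Xi_q$ span the constant real $(n-1,n-1)$-forms on $\BC^N$ (cf.\ \cite[Ch.~III, Lem.~1.4]{Dem}). So we can choose generic $q_i$ for which the $\Xi_{q_i}$ form a basis. Expanding $\beta^{n-1}$ in this basis, we deduce from Step~1 that $v$ and $|\ddc v|$ are integrable near $0$.

Let $\phi$ be smooth and supported near $0$. Write $\phi\,\widetilde\om^{n-1}=\sum\phi_i\,\Xi_{q_i}$ with smooth $\phi_i$ supported near $0$. Fubini's theorem and integration by parts on almost every slice give
\[
\int\phi_i\,\ddc v\w\Xi_{q_i}=\int v\,\ddc\phi_i\w\Xi_{q_i}.
\]
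Summing over $i$ yields \eqref{eq:Green}, with equality.
\end{proof}

\begin{cor}\label{cor:vanishing}
Let $X$ be compact and normal, and let $Z\supset X^\sing$ be a closed analytic set of codimension at least two. Let $(V,h)$ be an $\omG$-Hermite--Einstein bundle on $X\setminus Z$, with integrable curvature and Einstein constant $\lambda\le0$. Then every holomorphic section of $V$ is parallel, and it vanishes if $\lambda<0$.
\end{cor}

\begin{proof}
For such a section $\tau$, the function $|\tau|^2$ is bounded by Proposition~\ref{prop:bounded}. Moreover, $\tr_{\omG}\ddc|\tau|^2=|D'\tau|^2_{h,\omG}-\lambda|\tau|^2\ge0$. By Lemma~\ref{lem:Liouville}, this expression vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Duals, tensor products and exterior powers of Hermite--Einstein bundles with integrable curvature are again of this kind. We enlarge $Z$ by sets of codimension at least two when needed. Since $X$ is normal and $\CE$ is reflexive, every holomorphic endomorphism of $\CE_{|X\setminus Z}$ extends to $X$. Steps 2--4 follow the classical scheme (cf.\ \cite{LT95}).

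\step{Step 1: {\rm(i)} implies {\rm(ii)}, and {\rm(ii)} implies {\rm(iii)}.}
Apply Theorem~\ref{thm:adm} to the stable summands of $\CE$. They are locally free on $X^\circ$ and have the same Einstein constant $\lambda(\CE)$. The direct sum of their metrics is admissible and smooth on $X^\circ$. The second implication holds because $X$ has finite volume.

\step{Step 2: The Einstein constant.}
Let $h$ be as in (iii), with constant $\lambda$, and let $\ell=\rk\CE$. The sheaf $\det\CE$ has rank one, so it is stable. By Step~1, it has an admissible metric with constant $\ell\lambda(\CE)$. It also carries the metric $\det h$, with constant $\ell\lambda$. Apply Corollary~\ref{cor:vanishing} to the identity map between these two hermitian line bundles, in both directions. This gives $\lambda=\lambda(\CE)$.

\step{Step 3: {\rm(iii)} implies {\rm(i)}.}
We use induction on $\ell$. If $\CE$ is not stable, there is $\CF\subset\CE$ of rank $p$, with $0<p<\ell$ and $\mu(\CF)\ge\mu(\CE)$. Give $\det\CF$ the metric of Step~1. Outside $Z$, the inclusion defines a nonzero holomorphic section $\tau$ of $(\det\CF)^*\otimes\bigwedge^p\CE$. This bundle has Einstein constant $p(\lambda(\CE)-\lambda(\CF))\le0$, so $\tau$ is parallel by Corollary~\ref{cor:vanishing}.

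Hence $\{e\in\CE: e\w\tau=0\}$ is a parallel subbundle of rank $p$. The orthogonal projection onto it is parallel, and so holomorphic. It extends to an idempotent endomorphism of $\CE$. Thus $\CE=\CE_1\oplus\CE_2$, where the $\CE_i$ are reflexive, have smaller rank, and satisfy (iii) with the constant $\lambda(\CE)$. By Step~2 they have slope $\mu(\CE)$, and by induction they are polystable.

\step{Step 4: Uniqueness and admissibility.}
Let $h$ be as in (iii), and let $h'$ be the metric of Step~1. Their Einstein constants agree. By Corollary~\ref{cor:vanishing}, the identity map $(\CE,h')\to(\CE,h)$ is parallel, so the two Chern connections coincide. Hence $h=h'(\Phi\,\cdot,\cdot)$ with $\Phi$ positive, self-adjoint and parallel. The endomorphisms $\Phi^{\pm1/2}$ are parallel too, and they extend to mutually inverse automorphisms of $\CE$. We conclude that $h=(\Phi^{1/2})^*h'$. In particular, $h$ is smooth on $X^\circ$ and admissible. Local sections have locally bounded norm by Proposition~\ref{prop:bounded}.

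\step{Step 5: Continuity.}
Near a point where $\CE$ is free, let $H$ be the matrix of $h$ in a holomorphic frame. It is smooth on the regular locus. By Proposition~\ref{prop:bounded} for $\CE$ and its dual, $H$ takes values in a compact convex set of hermitian matrices of the form $\CK=\{C^{-1}\Id\le c\le C\Id\}$. For $c\in\CK$, put
\[
v_c=\Tr(c^{-1}H)+\Tr(cH^{-1})-2\ell=\sum_i\frac{(\kappa_i-1)^2}{\kappa_i},
\]
where the $\kappa_i$ are the eigenvalues of $c^{-1}H$. This function is uniformly comparable with $|H-c|^2$.

After a constant change of frame, bounded along with its inverse, we may assume that $c=\Id$. Then $v_c=\sum|e_i|_h^2+\sum|e_i^*|_h^2-2\ell$, where $(e_i)$ is the new frame and $(e_i^*)$ its dual. Since $\tr_\om\ii\Theta(h)$ is bounded and $\partial\langle e_i,e_j\rangle=\langle D'e_i,e_j\rangle$, the Bochner formula gives
\[
\Delta v_c\ge\sum_i|D'e_i|^2-C\ge C^{-1}|\dd H|^2-C .
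\]
Theorem~\ref{thm:cont} applies to $H$. As $X$ is normal, $H$ extends continuously with values in $\CK$, and it satisfies \eqref{eq:modulus}. \qed

\begin{rmk}\label{rmk:L1}
Let $G$ be the Green function of $(\BP^n,\om_{\rm FS})$ with pole at a point $o$. Away from $o$, the function $\Delta G$ is a nonzero constant, and $|\ddc G|=O(d(\cdot,o)^{-2n})$. For a suitable constant $t$, the metric $e^{-tG}\oplus h_{\rm FS}$ on $\mathcal O\oplus\mathcal O(1)$ is therefore Hermite--Einstein on $\BP^n\setminus\{o\}$. Its curvature lies in $L^p$ for all $p<1$, although the bundle is unstable.
\end{rmk}

\end{document}
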